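# Prime Constellations of Almost Every Shape Exist

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call $h=(h_1,\dots,h_k)\in\mathbb Z^k$ a *Dickson tuple* if $n+h_1,\dots,n+h_k$ are all prime for infinitely many $n$. The prime tuples conjecture, which lies behind the work of Goldston, Motohashi, Pintz and Yıldırım [6], predicts that every admissible tuple has this property. Maynard [10] proved it for a small positive proportion of tuples. We prove it for almost all tuples, up to a bounded dilation: for each $k\ge2$ there is a constant $R=R(k)$ such that, as $H\to\infty$,

$$\#\{h\in\{1,\dots,H\}^k:\ \text{one of } h,2h,\dots,Rh \text{ is a Dickson tuple}\}=(1+o(1))H^k.\tag{0}$$

We show further that every $k$-tuple lies within a bounded distance of a Dickson tuple, and that almost every positive rational number equals $(p_{n+2}-p_{n+1})/(p_{n+1}-p_n)$ for infinitely many $n$, where $p_n$ is the $n$th prime. The results are unconditional. They fall short of the conjecture itself, since the dilation is not removed and no individual tuple is settled. Earlier work and the limits of the method are discussed in the last section.

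## 1. Basic Lemma

Here we construct a function of many variables, which becomes a sieve weight in the second section. The sieve gives a statement about primes in prescribed blocks of integers. From that statement, (0) and the other assertions are deduced combinatorially in the third and fourth sections.

By a *bump* we mean a smooth real function $u$ with compact support in $(0,\infty)$, and we write $s(u)$ for the largest point of its support. A function $f$ of $\ell$ variables has *level at most* $\sigma$ if it is a finite linear combination of products of bumps

$$u_1(t_1)\cdots u_\ell(t_\ell),\qquad s(u_1)+\dots+s(u_\ell)\le\sigma .\tag{1.1}$$

We write $\|f\|$ for the $L^2$ norm, and $I_jf$ for the function of $\ell-1$ variables obtained by integrating over $t_j$. For symmetric $f$ we omit the index $j$.

Fix a bump $u\ge0$ supported in $(\frac12,1)$ with $\int u^2=1$, and put $\beta=\int u$. Let $M$ be a positive even integer, and set

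$$\gamma=\frac1{\sqrt{80}\,M},\qquad \kappa_r=2^{r+1},\qquad \delta_r=\frac{\gamma^2}{\beta^2\kappa_r},\qquad u_r(t)=\delta_r^{-1/2}u(t/\delta_r)\qquad(1\le r\le M).\tag{1.2}$$

The $u_r$ have disjoint supports. They are therefore orthonormal, and

$$\int u_r=\gamma\kappa_r^{-1/2}.\tag{1.3}$$

Put $\kappa=\sum\kappa_r$ and $P=\prod\kappa_r!$. For $\alpha\in\{0,1,2,3\}^M$, with $|\alpha|=\sum\alpha_r$, define a symmetric function of $\kappa-|\alpha|$ variables by

$$g_\alpha=\prod_{r}\kappa_r^{-\alpha_r/2}\ \sum_{w}\ \prod_{i=1}^{\kappa-|\alpha|}u_{w_i}(t_i),\tag{1.4}$$

where $w$ runs over the words in which each letter $r$ appears exactly $\kappa_r-\alpha_r$ times. The level of $g_\alpha$ is at most

$$\sum_r\kappa_r\delta_r=\frac1{80\beta^2M}.\tag{1.5}$$

Distinct words of the same length give orthonormal products. Hence the $g_\alpha$ with a given value of $|\alpha|$ are orthogonal, and

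$$\|g_\alpha\|^2=\frac{(\kappa-|\alpha|)!}{\prod_r\kappa_r^{\alpha_r}(\kappa_r-\alpha_r)!}\le\frac{(\kappa-|\alpha|)!}{P},\tag{1.6}$$

with equality if $\alpha\in\{0,1\}^M$. Sorting the words by their last letter and using (1.3), we find

$$Ig_\alpha=\gamma\sum_{r=1}^M g_{\alpha+e_r}\qquad(\alpha\in\{0,1,2\}^M),\tag{1.7}$$

where $e_r$ denotes the $r$th unit vector.

Let $\mathcal D$ be the set of $\alpha\in\{0,1\}^M$ with $|\alpha|=M/2$, and put

$$g=\sum_{\alpha\in\mathcal D}g_\alpha,\qquad K=\kappa-M/2 .\tag{1.8}$$

This is a function of $K$ variables, with $\|g\|^2=|\mathcal D|K!/P$.

There are $|\mathcal D|\cdot\frac{M/2}{M/2+1}$ vectors in $\{0,1\}^M$ with $M/2+1$ ones, and each is of the form $\alpha+e_r$, $\alpha\in\mathcal D$, in $M/2+1$ ways. We keep only these vectors in the expansion of $Ig$ given by (1.7). By orthogonality,

$$K\|Ig\|^2\ \ge\ K\gamma^2\,\frac M2\Big(\frac M2+1\Big)|\mathcal D|\,\frac{(K-1)!}{P}\ \ge\ \frac{\gamma^2M^2}4\|g\|^2 .\tag{1.9}$$

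Next, $I^2g$ is $\gamma^2$ times the sum of the $M^2|\mathcal D|$ terms $g_{\alpha+e_r+e_{r'}}$. A given index appears at most $M^2$ times among these, since together with $r,r'$ it determines $\alpha$. The squares of the multiplicities thus add up to at most $M^4|\mathcal D|$, and (1.6) gives

$$K(K-1)\|I^2g\|^2\le\gamma^4M^4\|g\|^2 .\tag{1.10}$$

We have $\gamma^2M^2=1/80$, whereas (1.5) tends to $0$ as $M$ grows. On normalizing $g$, we arrive at

**Lemma 1.** *For every $\sigma>0$ there are an integer $K\ge3$ and a symmetric function $g$ of $K$ variables, of level at most $\sigma$, such that*

$$\|g\|=1,\qquad K\|Ig\|^2\ge\frac1{320},\qquad K(K-1)\|I^2g\|^2\le\frac1{6400}.\tag{1.11}$$

## 2. Primes in Blocks

Let $\mathcal H=\{h_1,\dots,h_\ell\}$, $\ell\ge2$, be a fixed set of integers which is *admissible*, that is, misses a residue class modulo every prime. We say that a subset $S$ *occurs in* $\mathcal H$ if, for infinitely many $n$, the primes in the interval $[n+\min\mathcal H,\,n+\max\mathcal H]$ are precisely the elements of $n+S$. Any tuple with entries in such a set $S$ is a Dickson tuple.

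Let $x\to\infty$, and put

$$W=\prod_{p\le\log\log\log x}p,\qquad Z=\frac xW\Big(\frac{\varphi(W)}W\log x\Big)^{-\ell}.\tag{2.1}$$

We choose a class $n_0 \bmod W$ with $(n_0+h_i,W)=1$ for all $i$, as follows. To the integers $y\notin\mathcal H$ between $\min\mathcal H$ and $\max\mathcal H$ we assign distinct fixed primes $q_y$ exceeding the diameter of $\mathcal H$. These divide $W$ for large $x$. We require $n_0\equiv-y \pmod{q_y}$, which ensures $q_y\nmid n_0+h_i$. At the other primes dividing $W$ we use admissibility.

Let $\sum^*$ denote summation over $x\le n\le2x$ with $n\equiv n_0\pmod W$. For these $n$, all the numbers $n+y$ just considered are composite.

For a bump $u$, put

$$\lambda_u(n)=\sum_{d\mid n}\mu(d)\int_{\log d/\log x}^\infty u(t)\,dt,\tag{2.2}$$

and let $\chi$ be the indicator function of the primes. We quote two asymptotic formulas from [13, Theorems 3.6(i) and 3.5(i)]; the second rests on the Bombieri–Vinogradov theorem. If $u_i,v_i$ are fixed bumps with $\sum_i(s(u_i)+s(v_i))<\frac12$, then

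$$\sum\nolimits^*\prod_{i}\lambda_{u_i}(n+h_i)\lambda_{v_i}(n+h_i)=\Big(\prod_i\int u_iv_i+o(1)\Big)Z,\tag{2.3}$$

and, for each $j$,

$$\sum\nolimits^*\chi(n+h_j)\log(n+h_j)\prod_{i\ne j}\lambda_{u_i}(n+h_i)\lambda_{v_i}(n+h_i)=\Big(\prod_{i\ne j}\int u_iv_i+o(1)\Big)Z\log x .\tag{2.4}$$

For $f$ of level less than $\frac14$, let $\Lambda_f(n)$ be obtained from $f$ by replacing each product (1.1) with $\prod_i\lambda_{u_i}(n+h_i)$. If $n+h_j$ is prime, then $\lambda_{u_j}(n+h_j)=\int u_j$, which amounts to replacing $f$ with $I_jf$. Expanding the squares, we therefore get

$$\sum\nolimits^*\Lambda_f(n)^2=(\|f\|^2+o(1))Z,\qquad \sum\nolimits^*\chi(n+h_j)\Lambda_f(n)^2=(\|I_jf\|^2+o(1))Z .\tag{2.5}$$

In the second formula we removed the factor $\log(n+h_j)\sim\log x$, as we may because the terms are non-negative.

We also need an upper bound involving two primes. Suppose that $f$ has level at most $\frac1{10}$, and let $i\neq j$. Take a bump $v$ supported in $(0,\frac18)$ with $\int v=1$ and $\int v^2\le10$. The function $\tilde f=v(t_i)\,I_if$ has level less than $\frac14$, and $\Lambda_{\tilde f}(n)=\Lambda_f(n)$ whenever $n+h_i$ is prime. By (2.5),

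$$\sum\nolimits^*\chi(n+h_i)\chi(n+h_j)\Lambda_f(n)^2\le\sum\nolimits^*\chi(n+h_j)\Lambda_{\tilde f}(n)^2\le(10\|I_iI_jf\|^2+o(1))Z .\tag{2.6}$$

Now let $N\ge1$, and take $K$ and $g$ from Lemma 1 with $\sigma=1/(10N)$. Suppose that $\mathcal H$ is the union of $N$ disjoint blocks of $K$ elements each. Let $f$ be the product of $N$ copies of $g$, one in the variables of each block. Its level is at most $\frac1{10}$, and $\|f\|=1$.

Choose $n$ at random in the range of $\sum^*$, with probability proportional to $\Lambda_f(n)^2$. Put $S=\{h_i: n+h_i\text{ is prime}\}$, and let $X$ be the number of elements of $S$ in a given block. From (2.5), (2.6) and (1.11),

$$\mathbb E X\ge\frac1{320}-o(1),\qquad \mathbb E\,X(X-1)\le\frac1{640}+o(1).\tag{2.7}$$

The quantity $X-X(X-1)$ equals $1$ if $X=1$, and is at most $0$ otherwise. Hence

$$\mathbb P(X=1)\ge\frac1{640}-o(1).\tag{2.8}$$

Since $\mathcal H$ has finitely many subsets, the distribution of $S$ converges along some sequence of $x$ tending to infinity. A set with positive limiting probability arises from infinitely many $n$, and so it occurs in $\mathcal H$, by our choice of $n_0$. This proves

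**Lemma 2.** *For every $N\ge1$ there is an integer $K=K(N)$ with the following property. Let an admissible set $\mathcal H$ be divided into $N$ blocks of $K$ elements each. Then there is a random set $S$, all of whose values occur in $\mathcal H$, such that every block $J$ satisfies*

$$\mathbb P(|S\cap J|=1)\ge c,\qquad c=\frac1{640}.\tag{2.9}$$

The constant $c$ does not depend on $N$, and $K$ does not depend on the position of the blocks. To secure admissibility we shall use the number

$$m=m(N)=\prod_{p\le NK}p .\tag{2.10}$$

Any set of $NK$ multiples of $m$ is admissible.

## 3. Proof of (0)

A *box of side* $H$ in $\mathbb Z^k$ is a product of $k$ sets of $H$ consecutive integers. We call a subset of $\mathbb Z^k$ *negligible* if it has $o(H^k)$ points in a box of side $H$, uniformly in the position of the box.

We use three results from combinatorics. In the second, a *copy* of a hypergraph $F$ in a hypergraph $G$ is an injective map of vertices which takes edges to edges.

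**(A)** *The multidimensional Szemerédi theorem* [5]. Let $E\subset\mathbb Z^k$ be finite and $\delta>0$. If $Q$ is large enough, then any set of at least $\delta Q^k$ points in a box of side $Q$ contains $z+rE$, for some $z\in\mathbb Z^k$ and some integer $r\ge1$.

**(B)** *The hypergraph removal lemma* [7], [11], [14]. Let $F$ be a $k$-uniform hypergraph on $N$ vertices, and let $\eta>0$. There is a $\delta>0$ such that the following holds for large $\nu$. If a $k$-uniform hypergraph on $\nu$ vertices cannot be freed of copies of $F$ by deleting fewer than $\eta\nu^k$ edges, then it contains at least $\delta\nu^N$ copies of $F$.

**(C)** *Erdős's theorem* [3]. Let $N$, $K'$ and $\delta>0$ be given. If the finite set $V$ is large enough, then any subset of $V^N$ with at least $\delta|V|^N$ elements contains a product of $N$ sets of size $K'$.

Fix $k\ge2$. We apply (A) with $E=\{0,e_1,\dots,e_k\}$ and $\delta=c$, and fix a value of $Q$ for which its conclusion holds. Put

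$$\Gamma=\{1,\dots,Q\}^k,\qquad N=Q^k,\qquad K=K(N),\qquad m=m(N),\qquad R=mQ .\tag{3.1}$$

All of these depend only on $k$. Let $F$ be the $k$-uniform hypergraph on $\Gamma$ whose edges are the sets

$$\{z+re_1,\dots,z+re_k\}\subseteq\Gamma,\qquad z\in\Gamma,\quad 1\le r\le Q .\tag{3.2}$$

By the choice of $Q$, every set of at least $cN$ vertices contains an edge of $F$. The edge (3.2) determines $z$, its coordinatewise minimum, and hence also $r$.

Let $\mathcal B$ be the set of $h\in\mathbb Z^k$ for which none of $h,2h,\dots,Rh$ is a Dickson tuple. Suppose that $\mathcal B$ is not negligible. Then, for some $\varepsilon>0$, there are boxes of arbitrarily large side $H$ which meet $\mathcal B$ in a set $\mathcal B_0$ with

$$|\mathcal B_0|\ge\varepsilon H^k.\tag{3.3}$$

Take such a box. For each $z\in\Gamma$, the scalar products $z\cdot h$ with $h\in\mathcal B_0$ lie in a set $Y_z$ of $kQH$ consecutive integers. Put

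$$V=\{(z,y):\ z\in\Gamma,\ y\in Y_z\},\qquad \nu=|V|=NkQH,\tag{3.4}$$

and call $y$ the *value* of the vertex $(z,y)$. Each $h\in\mathcal B_0$ gives an injection $z\mapsto(z,z\cdot h)$ of $\Gamma$ into $V$. Let $G$ be the hypergraph on $V$ whose edges are the images of the edges of $F$ under all these injections. The values on the image of (3.2) are

$$y_i=z\cdot h+rh_i\qquad(1\le i\le k).\tag{3.5}$$

Thus the values on any edge of $G$ form a translate of $rh$, for some $h\in\mathcal B$ and $r\le Q$. Since $mr\le R$, it follows that

$$(my_1,\dots,my_k)\text{ is not a Dickson tuple if }y_1,\dots,y_k\text{ are the values on an edge of }G.\tag{3.6}$$

The order of the values is irrelevant here.

An edge of $G$ determines the tuple $h$ from which it came. Indeed, it determines $z$, $r$ and the numbers (3.5). The identity

$$\sum_i z_iy_i=(z_1+\dots+z_k+r)\,(z\cdot h)\tag{3.7}$$

then gives $z\cdot h$, and (3.5) gives $h$. So $G$ contains $|\mathcal B_0|$ copies of $F$, no two of which share an edge. To destroy them all, one has to delete at least $\varepsilon(NkQ)^{-k}\nu^k$ edges.

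By (B), there are at least $\delta\nu^N$ copies of $F$ in $G$, where $\delta>0$ does not depend on $H$. We regard them as points of $V^\Gamma$ and apply (C). For large $H$ we obtain sets

$$A_z\subset V,\qquad |A_z|=N^2K\qquad(z\in\Gamma),\tag{3.8}$$

such that every choice of one vertex from each $A_z$ is a copy of $F$. In particular, if $\{z^{(1)},\dots,z^{(k)}\}$ is an edge of $F$ and $v_i\in A_{z^{(i)}}$, then $\{v_1,\dots,v_k\}$ is an edge of $G$. We do not need the vertices in $A_z$ to have first coordinate $z$.

An integer is the value of at most $N$ vertices, so each $A_z$ has at least $NK$ distinct values. We can therefore choose, one after another, disjoint sets $J_z$ of $K$ integers, where $J_z$ consists of values of vertices in $A_z$.

We now apply Lemma 2 to the admissible set

$$\mathcal H=\bigcup_{z\in\Gamma}mJ_z .\tag{3.9}$$

By (2.9), the expected number of blocks met by the random set is at least $cN$. Hence some set $S$ occurring in $\mathcal H$ meets $mJ_z$ for at least $cN$ points $z$. These points include an edge $\{z^{(1)},\dots,z^{(k)}\}$ of $F$.

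Choose $y_i\in J_{z^{(i)}}$ with $my_i\in S$. Then $y_1,\dots,y_k$ are the values on an edge of $G$, and yet $(my_1,\dots,my_k)$ is a Dickson tuple. This contradicts (3.6). We have established (0) in the following uniform form.

**Theorem 1.** *For every $k\ge2$ there is a constant $R(k)$ such that each $h\in\mathbb Z^k$ outside a negligible set has a multiple $rh$, with $1\le r\le R(k)$, which is a Dickson tuple.*

## 4. Consecutive Primes

So far we have used only the fact that $S$ meets many blocks. To use (2.9) in full, we arrange the blocks in a tree. Let $k\ge2$, and in place of (3.1) put

$$D=640k,\qquad N=1+k+\dots+k^D,\qquad K=K(N),\qquad m=m(N).\tag{4.1}$$

A *tree of depth* $0$ is a block of $K$ integers. A *tree of depth* $j+1$ consists of a block of $K$ integers, its *root*, and an ordered list of $k$ trees of depth $j$, its *branches*, with all blocks disjoint. We use the same letter for a tree and for the union of its blocks. Its *subtrees* are the tree itself, its branches, their branches, and so on.

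Let $T\subset m\mathbb Z$ be a tree of depth $D$. It has $N$ blocks, so Lemma 2 provides a random set $S$. For a subtree $U$, put $\rho(U)=\mathbb P(S\cap U\ne\emptyset)$.

Suppose that, for every subtree $U$ of positive depth, $S$ almost surely misses one of the branches $U_1,\dots,U_k$ whenever it has exactly one point in the root of $U$. Since $U_i\subset U$, (2.9) then gives

$$c\le\sum_{i=1}^k\mathbb P(S\text{ meets }U\text{ but not }U_i)=\sum_{i=1}^k\big(\rho(U)-\rho(U_i)\big).\tag{4.2}$$

Some branch therefore has $\rho(U_i)\le\rho(U)-c/k$. Descending $D$ times from $T$, we reach a single block with $\rho\le1-Dc/k=0$, contrary to (2.9). We conclude:

**Lemma 3.** *Let $T\subset m\mathbb Z$ be a tree of depth $D$. There are a subtree $U$ of positive depth and a set $S$ occurring in $T$, such that $S$ has exactly one point in the root of $U$ and meets every branch of $U$.*

We first take $k=2$. Let $\mathbb N$ denote the positive integers, and put

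$$\mathcal P=\{(a,b)\in\mathbb N^2:\ p_{n+1}-p_n=a,\ \ p_{n+2}-p_{n+1}=b\ \text{ for infinitely many }n\}.\tag{4.3}$$

For $\mathcal B\subseteq\mathbb N^2$, we call $T$ a *$\mathcal B$-tree* if every subtree of positive depth, with root $J$ and branches $U_1,U_2$, satisfies

$$(y-y_1,\ y_2-y)\in\mathcal B\qquad\text{for all }y_1\in U_1,\ y\in J,\ y_2\in U_2 .\tag{4.4}$$

Translates of $\mathcal B$-trees are $\mathcal B$-trees. By (4.4), each root lies to the right of its first branch and to the left of its second. It follows that every subtree consists of consecutive elements of $T$.

Suppose that $T\subset m\mathbb Z$ is a $\mathcal B$-tree of depth $D$, and take $U$ and $S$ from Lemma 3. Let $y$ be the point of $S$ in the root of $U$, and put $y_1=\max(S\cap U_1)$ and $y_2=\min(S\cap U_2)$. Then $y_1,y,y_2$ are consecutive elements of $S$. Hence $n+y_1,\,n+y,\,n+y_2$ are consecutive primes for infinitely many $n$, and we have shown that

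$$\text{if }m\mathbb Z\text{ contains a }\mathcal B\text{-tree of depth }D,\text{ then }\mathcal B\cap\mathcal P\neq\emptyset .\tag{4.5}$$

Now let $\mathcal B$ be the set of pairs in $\mathbb N^2$ which have no integer multiple in $\mathcal P$. For $q\in\mathbb N$ we have $q\mathcal B\subseteq\mathcal B$, so dilation by $q$ preserves $\mathcal B$-trees. Supposing that $\mathcal B$ is not negligible, we construct $\mathcal B$-trees of every depth.

In depth $0$ there is no condition. Let $T$ be a $\mathcal B$-tree of depth $j$, translated into $[0,L]$, where $L\ge K$. By (A), there are $a,b,q\in\mathbb N$ with

$$(a+qi,\ b+qi')\in\mathcal B\qquad\text{for all integers }|i|,|i'|\le L .\tag{4.6}$$

Take the root $\{q,2q,\dots,Kq\}$ and the branches $qT-a$ and $qT+b$. Then (4.6) gives (4.4), and in particular the three sets are disjoint. This is a $\mathcal B$-tree of depth $j+1$.

On reaching depth $D$ we dilate by $m$, and (4.5) contradicts the definition of $\mathcal B$. Thus we have

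**Theorem 2.** *For each $(a,b)\in\mathbb N^2$ outside a negligible set there is an integer $r\ge 1$ such that*

$$p_{n+1}-p_n=ra,\qquad p_{n+2}-p_{n+1}=rb\tag{4.7}$$

*for infinitely many $n$. In particular, all but $o(H^2)$ of the reduced fractions $b/a$ with $1\le a,b\le H$ are infinitely often the ratio of two consecutive prime gaps.*

Every open sector in the first quadrant contains a positive proportion of the pairs $(a,b)$. So every point of $[0,\infty]$ is a limit point of these ratios.

We close the section with two assertions which have no exceptional set.

**1)** *There is a constant $C$ such that every pair in $\mathbb N^2$ lies within distance $C$ of a pair in $\mathcal P$.*

Otherwise $\mathcal B=\mathbb N^2\setminus\mathcal P$ contains boxes of arbitrarily large side. Let $T\subset m\mathbb Z\cap[0,L]$ be a $\mathcal B$-tree, with $L\ge mK$. We can find $a,b\in m\mathbb N$ such that all integer points of $(a,b)+[-L,L]^2$ belong to $\mathcal B$. The root $\{m,2m,\dots,Km\}$ and the branches $T-a$, $T+b$ form a $\mathcal B$-tree in $m\mathbb Z$ of one greater depth. After $D$ such steps we contradict (4.5).

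**2)** *For every $k\ge2$ there is a constant $C(k)$ such that every $h\in\mathbb Z^k$ lies within distance $C(k)$ of a Dickson tuple.*

Otherwise the set $\mathcal B$ of all $k$-tuples which are not Dickson tuples contains boxes of arbitrarily large side. We use (4.1) with this $k$, and call a tree *bad* if $U_1\times\dots\times U_k\subseteq\mathcal B$ for the branches of every subtree of positive depth. Translates of bad trees are bad.

Let $T\subset m\mathbb Z\cap[0,L]$ be bad. In a sufficiently large box inside $\mathcal B$ we can find $h\in m\mathbb Z^k$, with entries more than $L$ apart, such that all integer points of $h+[0,L]^k$ belong to $\mathcal B$. Take $T+h_1,\dots,T+h_k$ as branches, and any $K$ other multiples of $m$ as the root. This is a bad tree of one greater depth. We eventually obtain a bad tree of depth $D$ in $m\mathbb Z$, which Lemma 3 forbids.

## 5. Expository

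The weighted sieve of [6] looks for two primes in a translate of an admissible set. Zhang [18] found two primes in any sufficiently large fixed admissible set, and Maynard [10] and Tao found any prescribed number. The size of the set required has since been lowered, for instance in [13] and [16]. These theorems do not say which elements become prime.

Counting gives a proportion at least $\exp(-O(k^2))$ of Dickson $k$-tuples, and Granville, Kane, Koukoulopoulos and Lemke Oliver [8] determined how far such deductions can go. The theorem of Green and Tao [9] yields primes in every shape, but with a dilation that is not bounded as the primes grow. In (0), almost every shape is prescribed, and one fixed constellation of that shape recurs infinitely often.

For $k=2$, Theorem 1 follows from [18] applied to an arithmetic progression, and assertion 2) is due to Pintz [12]. The new cases are $k\ge3$. In [12] Pintz also proved Erdős's conjecture that $0$ and $\infty$ are limit points of the ratios of consecutive gaps. Theorem 2 prescribes the ratio exactly, for almost every rational value.

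The sieve in the first two sections is in substance known. The division into blocks, and the second moment bound that isolates one prime in a block, are due to Banks, Freiberg and Maynard [1]. Lemma 2 is a variant of their Theorem 4.3, in a probabilistic form close to that of Tao and Ziegler [17]. The function $g$ is an explicit substitute for Maynard's function and uses the same spreading over many scales. The choice of $n_0$ that makes the primes consecutive is taken from [2].

The new step is to construct the blocks out of the supposed exceptions. One exceptional tuple gives a copy of $F$ with one integer at each vertex, which is too few for the sieve. A positive proportion of exceptions gives so many edge-disjoint copies that every vertex can be enlarged to a block. The combinatorial mechanism goes back, for graphs, to Ruzsa and Szemerédi [15] and to Erdős, Frankl and Rödl [4].

Because $c$ is independent of $N$, the grid $\Gamma$ can be fixed before the density $\varepsilon$ of the exceptions is considered. This is why a single computable $R(k)$ serves in (0). By contrast, we have no uniform bound for $r$ in Theorem 2, and the constants in 1) and 2) are ineffective.

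Neither qualification in (0) can be removed by Lemma 2 alone. If $K>2N^2$, one can pick a point from each block so that no three form an arithmetic progression, and this fixed set satisfies (2.9). So the lemma does not force the shape $(0,1,2)$. Again, pick a point from each block, and retain those points $y$ for which $y\sqrt2$ falls modulo $1$ in a random arc of length $\frac1{10}$. This set also satisfies (2.9), but all its differences lie in a fixed set of density $\frac15$, which is evenly distributed in residue classes. So the lemma does not force almost all admissible tuples without dilation.

## References

[1] W.D. Banks, T. Freiberg, and J. Maynard. On limit points of the sequence of normalized prime gaps. Proc. London Math. Soc., **113** (2016), 515–539.

[2] W.D. Banks, T. Freiberg, and C.L. Turnage-Butterbaugh. Consecutive primes in tuples. Acta Arith., **167** (2015), 261–266.

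[3] P. Erdős. On extremal problems of graphs and generalized graphs. Israel J. Math., **2** (1964), 183–190.

[4] P. Erdős, P. Frankl, and V. Rödl. The asymptotic number of graphs not containing a fixed subgraph and a problem for hypergraphs having no exponent. Graphs Combin., **2** (1986), 113–121.

[5] H. Furstenberg and Y. Katznelson. An ergodic Szemerédi theorem for commuting transformations. J. Analyse Math., **34** (1978), 275–291.

[6] D.A. Goldston, Y. Motohashi, J. Pintz, and C.Y. Yıldırım. Small gaps between primes exist. Proc. Japan Acad. Ser. A, **82** (2006), 61–65.

[7] W.T. Gowers. Hypergraph regularity and the multidimensional Szemerédi theorem. Ann. of Math., **166** (2007), 897–946.

[8] A. Granville, D.M. Kane, D. Koukoulopoulos, and R.J. Lemke Oliver. Best possible densities of Dickson $m$-tuples, as a consequence of Zhang–Maynard–Tao. arXiv:1410.8198.

[9] B. Green and T. Tao. The primes contain arbitrarily long arithmetic progressions. Ann. of Math., **167** (2008), 481–547.

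[10] J. Maynard. Small gaps between primes. Ann. of Math., **181** (2015), 383–413.

[11] B. Nagle, V. Rödl, and M. Schacht. The counting lemma for regular $k$-uniform hypergraphs. Random Structures Algorithms, **28** (2006), 113–179.

[12] J. Pintz. Polignac numbers, conjectures of Erdős on gaps between primes, arithmetic progressions in primes, and the bounded gap conjecture. arXiv:1305.6289.

[13] D.H.J. Polymath. Variants of the Selberg sieve, and bounded intervals containing many primes. Res. Math. Sci., **1** (2014), Art. 12. Theorem numbers refer to arXiv:1407.4897.

[14] V. Rödl and J. Skokan. Applications of the regularity lemma for uniform hypergraphs. Random Structures Algorithms, **28** (2006), 180–194.

[15] I.Z. Ruzsa and E. Szemerédi. Triple systems with no six points carrying three triangles. Colloq. Math. Soc. János Bolyai, **18** (1978), 939–945.

[16] J. Stadlmann. Bounded gaps between primes. Preprint, arXiv:2608.31126.

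[17] T. Tao and T. Ziegler. Infinite partial sumsets in the primes. J. Analyse Math., **151** (2023), 375–389.

[18] Y. Zhang. Bounded gaps between primes. Ann. of Math., **179** (2014), 1121–1174.
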